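\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\s}{\sigma}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\title{\bf Infinite Attractor Proliferation\\
in $1+\infty$ Dimensional Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the attractor networks of Skantzos and Coolen, which combine
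infinite-range and one-dimensional short-range Hebbian synapses, rigorously and
without the pure state ansatz. Suppose that no pattern dominates the nearest
neighbour synapses and that the next-nearest neighbour synapses are weak. Then,
for a dense $G_\delta$ set of long-range strengths in an interval, there are
infinitely many attractors at zero temperature, and their number diverges as
$T\to0$ at fixed couplings. Three stored patterns suffice. For uniform positive
embedding strengths we locate such an interval, and show that in it the ground
states are never pure and their first-order transitions are dense. In a
complementary regime with two patterns we prove that pure states are stable, and
that of order $1/T$ of them can coexist. For wells resolved to polynomial
accuracy in $T$, this rate is optimal up to a factor $\ln^2T$.
\end{abstract}

\tableofcontents

\section{Introduction}

A recurrent network stores information in its attractors, so one of the first
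questions to ask of a model is how many it has. Infinite-range networks with a
finite number $p$ of binary patterns \cite{hopfield,amit} have finitely many at
zero temperature, and their equilibrium states are `pure': they overlap with one
pattern only. Cortical tissue also has short-range connections. To see their
effect, Skantzos and Coolen added Hebbian synapses between the nearest
neighbours of a chain \cite{SC1}. In \cite{SC2} they further allowed
pattern-dependent embedding strengths (model I) or next-nearest neighbour
synapses (model II). They made the pure state ansatz, evaluated the free energy
numerically, and obtained phase diagrams displaying up to six locally stable
recall states. This leaves open how far the proliferation goes, and when the
ansatz is correct.

The closest exact results concern disordered chains. Derrida, Vannimenus and
Pomeau \cite{DVP} found that the $T=0$ magnetisation of the $\pm J$ chain has
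infinitely many steps. Paladin, Pasquini and Serva \cite{PPS} added an
infinite-range coupling and obtained a sequence of ground states with
magnetisations $2/(n+1)$. In their model the number of $T=0$ local minima is
unbounded near a threshold coupling, but it is finite at each fixed coupling,
and the transitions accumulate only at the threshold. Jumps of this kind are
known to come from clusters which flip at no cost; see also \cite{greenblatt}.
Devil's staircases occur in the distribution of effective fields of random field
chains \cite{BA}, and in the magnetisation of chains with convex interactions of
unbounded range \cite{BB}. More recently, the domain walls and free energy of
the strongly coupled random field chain have been analysed in
\cite{FLM,CGH,collin}, and chains with first neighbour, second neighbour and
mean-field couplings but no disorder in \cite{campa}. I know of no earlier proof
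that a network of the above type can have infinitely many attractors at fixed
couplings, and of no growth law for their number at $T>0$.

This paper supplies both, in two complementary regimes. In the first, no pattern
dominates the nearest neighbour synapses. This includes the original model
\cite{SC1} for every $p\ge3$, and open sets of parameters of both models of
\cite{SC2}. Here the $T=0$ free energy has so many kinks near the origin that
its points of differentiability form a totally disconnected set. As a result any
attractor in this region can be split in two by an arbitrarily small change of
the long-range strength, which leads to infinitely many coexisting attractors,
none of them pure (Theorems \ref{th:main} and \ref{th:eq}). In the second regime
$p=2$ and one pattern dominates with a negative sign. Here the states of
\cite{PPS} reappear as pure states. We prove that they are stable against the
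non-condensed pattern, and that of order $1/T$ of them survive thermal noise
(Theorems \ref{th:zero} and \ref{th:law}).

\section{Definitions}

The network has $N$ neurons $\s_i=\pm1$, which follow sequential Glauber
dynamics at temperature $T=1/\beta$ for the Hamiltonian
$H=-\sum_{i<j}J_{ij}\s_i\s_j$, with
\begin{equation}
J_{ij}=\sum_{\mu=1}^p\Big[\frac{J_\ell w_\mu}{N}
+J^{(1)}_\mu\delta_{|i-j|,1}+J^{(2)}_\mu\delta_{|i-j|,2}\Big]\xi_i^\mu\xi_j^\mu .
\end{equation}
The number $p$ is fixed, the vectors $\bxi_i=(\xi_i^1,\dots,\xi_i^p)$ are
independent and uniform on $\{-1,1\}^p$, and $J_\ell>0$, $w_\mu>0$, $w_1=1$.
Model I is the case $J^{(2)}_\mu=0$. Model II is the case where no strength
depends on $\mu$. Their intersection, with $J^{(1)}_\mu=J_s$, will be called the
\emph{uniform model}. The overlaps are $\bm(\bs)=N^{-1}\sum_i\s_i\bxi_i$.

Let $H_s$ be the short-range part of $H$. By the \emph{chain in field $\bh$} we
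mean the system with energy $H_s-N\bh\cdot\bm(\bs)$. We put
\begin{equation}
\Lambda_\beta(\bh)=\lim_{N\to\infty}\frac1{\beta N}\ln\sum_{\bs}
e^{-\beta H_s+\beta N\bh\cdot\bm(\bs)},\qquad
\Lambda_\infty(\bh)=\lim_{N\to\infty}\max_{\bs}\Big[\bh\cdot\bm(\bs)-\frac{H_s}{N}\Big].
\end{equation}
Cutting the chain changes the energy by a bounded amount, so by the subadditive
ergodic theorem these limits exist almost surely and are non-random. The
functions are convex and uniformly Lipschitz, so the convergence is locally
uniform. The limits are even in each $h_\mu$, since reversing a pattern leaves
$H_s$ unchanged. The free energy surface is
\begin{equation}
f=\frac{J_\ell}2\sum_\mu w_\mu m_\mu^2-\Lambda_\beta(\bh)
=\frac{\|\bh\|^2}{2J_\ell}-\Lambda_\beta(\bh),\qquad
h_\mu=J_\ell w_\mu m_\mu,\quad \|\bh\|^2=\sum_\mu\frac{h_\mu^2}{w_\mu}.
\label{eq:f}
\end{equation}
We use $\bm$ or $\bh$ as its argument, and write $|\bh|$ for the Euclidean norm.
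The function studied in \cite{SC2} is the restriction of $f$ to the axis
$\bm=(m,0,\dots,0)$.

A \emph{trap} is a non-empty bounded open set $Q$ with
$\min_{\bar Q}f<\min_{\partial Q}f$. It contains a local minimum of $f$, and for
$T>0$ it confines the overlaps for a time exponential in $N$ (appendix
\ref{app:trap}). We define the number of attractors $\cN(T)$ as the supremum of
the number of traps with pairwise disjoint closures. Thus only macroscopically
distinct states, separated by extensive barriers, are counted.

Two simple facts will be used repeatedly. First, traps survive small uniform
perturbations of $f$. Since $0\le\Lambda_\beta-\Lambda_\infty\le T\ln2$, this
gives
\begin{equation}
\liminf_{T\to0}\cN(T)\ge\cN(0).
\label{eq:lsc}
\end{equation}
Second, at a local minimum of $f$ the convex function $\Lambda_\beta$ is touched
from above by a smooth one. It is therefore differentiable there, even for
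$\beta=\infty$, and
\begin{equation}
h_\mu=J_\ell w_\mu\,\partial_\mu\Lambda_\beta(\bh).
\label{eq:saddle}
\end{equation}
In particular, a given $\bh\ne0$ is a local minimum for at most one value of
$J_\ell$.

\section{Physics of the Mixed States}

In this section we assume that no pattern dominates:
\begin{equation}
|J^{(1)}_\mu|<\sum_{\nu\ne\mu}|J^{(1)}_\nu|\qquad\mbox{for all }\mu .
\label{eq:poly}
\end{equation}
For equal non-zero strengths this just says $p\ge3$. Let $A$ be the set of
$\ba\in\{-1,1\}^p$ with $\sum_\mu J^{(1)}_\mu a_\mu>0$, and let $\kappa$ be the
smallest of these positive sums. We write $\Lambda=\Lambda_\infty$.

\subsection{Solution via Domain Walls}

We obtain the fine structure of $\Lambda$ from special finite stretches of the
pattern sequence. Call elements of $\{-1,1\}^p$ \emph{letters}, and finite
sequences of letters \emph{words}. Almost surely, every word has a positive
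density of disjoint occurrences in $\bxi_1,\bxi_2,\dots$. The bond between
consecutive letters $\bet,\bet'$ is $\sum_\mu J^{(1)}_\mu\eta_\mu\eta'_\mu$. Let
$\one=(1,\dots,1)$, and let $\be_\mu$ be the unit vectors.

\begin{lemma}\label{lem:syl}
There are an integer $q\ge1$ and words $P_\mu^\pm$, of length bounded in terms
of $p$, whose letters add up to $\pm q\be_\mu$. Each begins with $\one$. When it
is followed by $\one$, all its bonds are at least $\kappa$ and one of them
equals $\kappa$.
\end{lemma}

\begin{proof}
Let $\cG$ be the group generated by $A$ under componentwise multiplication, and
$q=|\cG|$. By (\ref{eq:poly}), each $a_\mu$ takes both signs on $A$. For
$\mu\ne\nu$ some $\ba\in A$ has $a_\mu\ne a_\nu$. Otherwise
$\sum_\lambda J^{(1)}_\lambda a_\lambda$ would vanish whenever $a_\mu\neq a_\nu$,
forcing $J^{(1)}_\mu=J^{(1)}_\nu$ with all other strengths zero, against
(\ref{eq:poly}). The coordinates are thus distinct non-trivial characters of
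$\cG$, and orthogonality gives
\[
\sum_{\bet\in\cG}\bet=0,\qquad
\sum_{\bet\in\cG:\ \eta_\mu=\pm1}\bet=\pm\frac q2\,\be_\mu .
\]
The directed graph on $\cG$ with edges $\bet\to\bet\ba$, $\ba\in A$, is
connected and has equal in- and out-degrees. Take an Euler circuit starting at
$\one$. Its letters add up to zero, and its smallest bond is $\kappa$. Choose
$\ba\in A$ with $a_\mu=1$, and insert one detour $\bet\to\bet\ba\to\bet$ at each
vertex with $\eta_\mu=\pm1$. The detours add $\pm q\be_\mu$ to the sum.
\end{proof}

We call the $P_\mu^\pm$ \emph{syllables}. Until the end of Lemma \ref{lem:pl} we
use units in which $\kappa=1$, and assume $|\bh|<r$ and $|J^{(2)}_\mu|<r$. Here
$r=r(p)>0$ is sufficiently small, and the constants in $O(r)$ depend on $p$ only.

Consider an occurrence of a word made of syllables, and disregard its first and
last few sites. Define the \emph{height} $S_i=\sum_{j\le i}\bh\cdot\bxi_j$, which
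varies by $O(r)$ within a syllable. In a ground state of the chain no spin of
the word differs from both its neighbours, since flipping it would gain
$4-O(r)$. Among configurations without such spins, summation by parts shows that
a domain wall on the bond $(i,i+1)$ contributes the energy
\begin{equation}
2(\gamma_i\mp S_i),\qquad \gamma_i=J^s_{i,i+1}+J^s_{i-1,i+1}+J^s_{i,i+2}.
\label{eq:wall}
\end{equation}
Here $J^s_{ij}$ is the short-range part of $J_{ij}$, and the upper sign applies
when $\s_i=+1$. This is the usual picture of walls in a random walk potential
\cite{FLM,CGH}. We have $\gamma_i\ge1-O(r)$ everywhere, and $\gamma_i\le1+O(r)$
somewhere in each syllable. Hence every ground state obeys two rules inside the
word, whatever the patterns outside it.
\begin{itemize}
\item[(a)] Across a complete domain of minus spins, $S$ falls by at least
$2-O(r)$. Otherwise one would gain by removing the domain.
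\item[(b)] Along a stretch of minus spins, $S$ rises by at most $2+O(r)$.
Otherwise one would gain by inserting a plus domain between two weakest bonds
near the ends of the rise.
\end{itemize}
The same rules hold for plus spins, with rise and fall interchanged.

\begin{lemma}\label{lem:kink}
Let $\cD$ be the set of points with $0<|\bh|<r$ at which $\Lambda$ is
differentiable. The components of every $\bh\in\cD$ are linearly independent
over the rationals, and $\cD$ is totally disconnected.
\end{lemma}

\begin{proof}
Suppose there are a word and a vector $\bv\ne0$ with the following property: in
any ground state in field $\bh$, and at any occurrence of the word, one can
change spins well inside the word at no cost so that $\sum_i\s_i\bxi_i$ changes
by $\bv$ or by $-\bv$. Changes in disjoint occurrences do not interact. If these
have density $c>0$, there are two ground states whose overlaps differ by
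$c\bv+o(1)$. Using them as trial states gives
\[
\Lambda(\bh+\bx)+\Lambda(\bh-\bx)-2\Lambda(\bh)\ge c\,|\bv\cdot\bx|
\]
for all $\bx$, so $\bh\notin\cD$. We construct two kinds of such words.

Given $\bh$, pick $\mu$ with $h_\mu\ne0$. Let $U$ be the rising and $D$ the
falling one of the syllables $P_\mu^\pm$. Choose $j,k$ such that the repeated
words $U^j$ and $U^k$ rise by $1+O(r)$ and $10+O(r)$. For $\bn\in\mathbb Z^p$
with $q\bn\cdot\bh=O(r)$, let $W$ consist of $|n_\nu|$ copies of
$P_\nu^{{\rm sgn}\,n_\nu}$ for each $\nu$. Its letters add up to $q\bn$. Order
its syllables by taking a rising one when the running height is at most zero and
a non-rising one otherwise, until one kind is exhausted. Then $S$ varies by only
$O(r)$ along $W$, however long $W$ is.

\emph{A wall with two optimal positions.} Let $\bn\cdot\bh=0$ with $\bn\ne0$,
and take the word
\[
U^kD^j\,W\,U^jD^k .
\]
It has two summits of exactly equal height, separated by a dip of depth
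$1+O(r)$. By (b) there is a plus spin in the first half of $U^k$ and a minus
spin in the last half of $D^k$. Between them there is exactly one wall. Indeed,
by (a) three walls would need a fall of $2-O(r)$ followed by a rise of $2-O(r)$,
which this profile does not contain. By (\ref{eq:wall}) the wall sits within
height $O(r)$ of a summit. Both summits are surrounded by the same word
$U^jD^j$, so moving the wall to the corresponding bond at the other summit costs
nothing. This changes $\sum_i\s_i\bxi_i$ by $\pm2q\bn$. Hence $\bh\notin\cD$,
which proves the first claim.

\emph{A domain of zero cost.} Now let $\bh$ have rationally independent
components, and let $1-r<t_0<1$. We show that $t\bh\notin\cD$ for some
$t\in[t_0,1]$. Take the word
\[
U^kD^j\,W\,D^jU^k ,
\]
with $W$ still to be chosen. Put $j'=\lfloor j/2\rfloor$. Let $i$ range over the
bonds of the part $U^{j'}D^{j'}$ around the summit, and $i'$ over those of the
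part $D^{j'}U^{j'}$ around the valley. Let $d_{ii'}$ be the fall from $i$ to
$i'$ in field $\bh$ when $W$ is omitted, and put
\[
\Gamma(t)=\min_{i,i'}\big[(\gamma_i+\gamma_{i'})/t-d_{ii'}\big].
\]
On $[t_0,1]$ this function is $O(r)$, continuous, strictly decreasing, and
independent of $W$. The numbers $q\bn\cdot\bh$ are dense in $\mathbb R$, so we
can choose $\bn$ and $t\in[t_0,1]$ with $\Gamma(t)+q\bn\cdot\bh=0$. This fixes
$W$.

Consider a ground state in field $t\bh$. By (b) it has plus spins in the outer
halves of both copies of $U^k$. By (a) there is at most one minus domain between
them, and its walls lie within height $O(r)$ of the summit and the valley. The
cheapest such domain costs $2t[\Gamma(t)+q\bn\cdot\bh]=0$. Fix one cheapest
domain. At no cost we can first remove the existing domain, if any, in every
occurrence of the word, and then insert the fixed one. The insertion changes
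$\sum_i\s_i\bxi_i$ by a fixed vector $\bv$ with $\bv\cdot\bh=4+O(r)$. This again
gives two ground states whose overlaps differ by $c\bv+o(1)$, so
$t\bh\notin\cD$.

Finally, on a connected subset of $\cD$ the ratios $h_\mu/h_1$, $\mu>1$, are
continuous and irrational, hence constant. The subset is therefore an interval
on a ray, and by the second construction it is a single point.
\end{proof}

The kinks are dense, but between them $\Lambda$ has almost no curvature, in the
following sense.

\begin{lemma}\label{lem:pl}
Let $0<r_1<r$. There are $c,C>0$ such that, for every $R\ge1$, on the shell
$r_1\le|\bh|<r$ the function $\Lambda$ is within $Ce^{-cR}$ of the maximum of at
most $CR^{3p^2}$ affine functions.
\end{lemma}

\begin{proof}
Fix $k$ with $kqr_1/\sqrt p\ge10$. For a syllable $P$, divide the chain into
consecutive slots of the length of $P^k$, and pin the two central spins to $+1$
in each slot that carries the word $P^k$. Let $\Lambda^P\le\Lambda$ be the
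corresponding constrained limit. For each $\bh$ in the shell, some $P^k$ rises
by at least 10. By (b) a ground state has a plus spin in each outer third of
such a word, and by (a) it has no minus spin between them. So the constraint
holds automatically for this $P$, and $\Lambda=\max_P\Lambda^P$ on the shell.

The pinned pairs cut the chain into non-interacting segments, whose lengths have
an exponential tail. By the law of large numbers, $\Lambda^P$ is the sum over
all possible segments of their frequency per site times minus their ground state
energy. Dropping the segments longer than $R$ causes an error of at most
$Ce^{-cR}$. Each remaining term is a positive multiple of a maximum of functions
\[
\bn\cdot\bh+\sum_\mu\big(n'_\mu J^{(1)}_\mu+n''_\mu J^{(2)}_\mu\big)
\]
with integer coefficients of size $O(R)$. All the kinks therefore lie on
$O(R^{3p})$ hyperplanes, which cut $\mathbb R^p$ into $O(R^{3p^2})$ cells. The
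truncated sum is convex and affine on each cell, so it is the maximum of that
many affine functions.
\end{proof}

For the uniform model we shall also need
$\lambda(\bh)=\Lambda(\bh)-\Lambda(0)$ near the origin. Recall the standard
$T=0$ recursion \cite{DVP} for a nearest neighbour chain with bonds $K_i>0$ and
fields $X_i$. Let $u_i$ be $u_{i-1}+X_i$ clipped to $[-K_i,K_i]$, and let
$o_i=u_{i-1}+X_i-u_i$ be the overshoot. For $s'=\pm1$ one has
$\max_{s=\pm1}s(u_{i-1}+X_i+K_is')=K_i+|o_i|+u_is'$. Hence
\begin{equation}
\lambda=\overline{|o_i|},
\label{eq:over}
\end{equation}
where the bar denotes the average over disorder and sites.

\begin{lemma}\label{lem:onset}
Consider the uniform model. If $p$ is even, $\lambda(h\be_1)\ge c|h|$ for some
$c>0$. If $p\ge3$ is odd and $J_s>0$, put
\begin{equation}
J_c=J_s\,\frac{1-\rho}{1+\rho},\qquad \rho=2^{1-p}\binom{p-1}{(p-1)/2}.
\label{eq:Jc}
\end{equation}
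Then $2J_s\lambda+\lambda^2\le J_s|\bh|^2/J_c$ for all $\bh$, and
$\lambda\sim|\bh|^2/2J_c$ as $\bh\to0$.
\end{lemma}

For independent fields and constant bonds the analogous asymptotics is known
\cite{collin}. Our fields are correlated, and we use Kingman's device of
squaring the recursion \cite{kingman}.

\begin{proof}
For even $p$, vanishing bonds cut the chain into finite pieces. By spin reversal
each piece contributes a non-negative amount to $\lambda$. Pieces of one site
have positive density and contribute $|h|$ each.

For odd $p$, choose signs $\bet_i=\pm\bxi_i$ with $\bet_i\cdot\bet_{i+1}>0$, and
absorb them into the spins. Then $K_i=J_s\bet_i\cdot\bet_{i+1}\ge J_s$ and
$X_i=\bh\cdot\bet_i$. The products $\bet_i\bet_{i+1}$ are independent and
uniform on $A$, and their components have mean $\rho$. So $X_{i+1}$ has mean
$\rho X_i$ given $\bet_1,\dots,\bet_i$. The bounded variable
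$V_i=u_i+X_{i+1}/(1-\rho)$ satisfies
\[
V_i+o_i=V_{i-1}+\frac{X_{i+1}-\rho X_i}{1-\rho},
\]
and the two terms on the right are orthogonal. Squaring, averaging, and using
$u_io_i=K_i|o_i|$, we get
\begin{equation}
\frac{1+\rho}{1-\rho}\,|\bh|^2
=2\,\overline{K_i|o_i|}+\overline{o_i^2}+\frac2{1-\rho}\,\overline{X_{i+1}o_i}.
\label{eq:square}
\end{equation}
Replacing every $K_i$ by $J_s$ makes walls cheaper, so it cannot decrease
$\lambda$, and (\ref{eq:square}) remains valid. Then $o_i$ depends only on
$\bet_1,\dots,\bet_i$, and $X_io_i\ge0$. The last term of (\ref{eq:square}) is
thus non-negative, and the stated inequality follows.

Now return to the true bonds and let $\bh\to0$. Except with probability
$e^{-c|\bh|^{-1/2}}$, one of the $|\bh|^{-1/2}$ bonds preceding $i$ equals
$J_s$. In that case $o_i=O(|\bh|^{1/2})$, and $o_i=0$ unless $K_i=J_s$. The
right-hand side of (\ref{eq:square}) is therefore
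$(2J_s+o(1))\lambda+o(|\bh|^2)$.
\end{proof}

\subsection{Phase Diagrams and Comparison with the Pure State Ansatz}

We can now prove the main result.

\begin{theorem}\label{th:main}
Assume (\ref{eq:poly}) and $|J^{(2)}_\mu|<r(p)\kappa$ for all $\mu$, and let the
weights $w_\mu>0$ be arbitrary. There is a non-empty open interval $I$ such
that:
\begin{itemize}
\item[(i)] for every $k$, one has $\cN(0)\ge k$ on an open dense set of
$J_\ell\in I$;
\item[(ii)] on a dense $G_\delta$ set of $J_\ell\in I$, one has $\cN(0)=\infty$
and $\lim_{T\to0}\cN(T)=\infty$.
\end{itemize}
At the $T=0$ attractors so obtained, $w_1m_1,\dots,w_pm_p$ are rationally
independent. In particular all $p$ patterns are condensed.
\end{theorem}

\begin{proof}
We work at $T=0$, in the variable $\bh$, and count only traps whose closure lies
in the punctured ball $0<|\bh|<r\kappa$. All local minima there belong to $\cD$,
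which gives the last assertion.

\emph{A first trap.} Put $\psi(t)=\max_{\|\bh\|=t}\Lambda(\bh)$. The maximum of
an affine function over $\|\bh\|=t$ is affine in $t$, so $\psi$ is convex. Also
$\Lambda\ge\Lambda(0)$, and by Lemma \ref{lem:kink} $\Lambda$ is not constant
near the origin. Hence the right derivative $\psi'(t)$ is positive for $t>0$.
Take $0<t_1<t_2$ such that the shell $t_1\le\|\bh\|\le t_2$ lies in the
punctured ball.

Suppose $\psi'(t)/t$ were non-decreasing on $[t_1,t_2)$. Then
$\psi'(t')-\psi'(t)\ge(t'-t)\psi'(t_1)/t_1$ for $t<t'$, so $\psi$ would be
uniformly convex. Any approximation of $\psi$ with $n$ affine pieces would then
have an error of at least ${\rm const}/n^2$. But Lemma \ref{lem:pl} gives
approximations with $O(R^{3p^2})$ pieces and error $O(e^{-cR})$, a
contradiction.

So there are $t<t'$ in $[t_1,t_2)$ with $\psi'(t)/t>\psi'(t')/t'$. By right
continuity we may take them to be points of differentiability. Let
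$I=(t/\psi'(t),\,t'/\psi'(t'))$. For $J_\ell\in I$ the function
\[
s\mapsto\min_{\|\bh\|=s}f=\frac{s^2}{2J_\ell}-\psi(s)
\]
has negative slope at $t$ and positive slope at $t'$. Thus
$\{t<\|\bh\|<t'\}$ is a trap.

\emph{Splitting a trap.} Let $O_k$ be the set of $J_\ell\in I$ with at least $k$
traps having disjoint closures. It is open, and $O_1=I$. Take a point of $O_k$,
an arbitrarily small interval $I'$ around it on which its $k$ traps persist, and
one of these traps, $Q$. For $J_\ell\in I'$, the minimisers of $f$ on $\bar Q$
form a compact subset of $Q\cap\cD$.

Suppose the minimiser were unique for every $J_\ell\in I'$. By compactness it
would depend continuously on $J_\ell$. Since $\cD$ is totally disconnected it
would be constant, contradicting (\ref{eq:saddle}). So for some $J_\ell\in I'$
the set of minimisers has at least two points. It is then disconnected, and is
the union of two disjoint non-empty compact sets. Small neighbourhoods of these
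are two traps inside $Q$, with disjoint closures.

Hence $O_{k+1}$ is dense in $O_k$, and (i) follows by induction. By Baire's
theorem $\bigcap_kO_k$ is dense in $I$, and (\ref{eq:lsc}) gives (ii).
\end{proof}

In the uniform model the same mechanism also affects the equilibrium states,
which are the global minimisers of $f$.

\begin{theorem}\label{th:eq}
Consider the uniform model with $p\ge3$. For even $p$ let $J_s\ne0$ and $J_c=0$.
For odd $p$ let $J_s>0$, with $J_c$ given by (\ref{eq:Jc}). There is $J'>J_c$
such that Theorem \ref{th:main} holds with $I=(J_c,J')$, and moreover:
\begin{itemize}
\item[(i)] For every $J_\ell\in I$ the overlaps of each $T=0$ equilibrium state
are rationally independent. For small $T>0$, depending on $J_\ell$, the
equilibrium values $|m_1|,\dots,|m_p|$ are non-zero and pairwise different.
\item[(ii)] Given a subinterval of $I$ and an integer $k$, for all small enough
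$T\ge0$ every choice of equilibrium state $\bm(J_\ell)$ has at least $k$
discontinuities in that subinterval. In particular, at $T=0$ the first-order
transitions are dense in $I$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $T=0$. By Lemma \ref{lem:onset}, the origin is not a global minimiser for
$J_\ell>J_c$. For even $p$, (\ref{eq:saddle}) gives $|\bh|\le J_\ell\sqrt p$ at
any minimiser. For odd $p$, a global minimiser has $\lambda\ge|\bh|^2/2J_\ell$,
and Lemma \ref{lem:onset} then gives
\[
|\bh|^2\le4J_sJ_\ell^2\,(1/J_c-1/J_\ell).
\]
So for $J'$ close to $J_c$ all global minimisers lie in the punctured ball, and
hence in $\cD$. A shell containing them is a trap, and the splitting argument
applies on all of $I$. Part (i) follows from Lemma \ref{lem:kink}, because the
minimisers at temperature $T$ approach the compact set of $T=0$ minimisers as
$T\to0$.

For (ii), take $[J_1,J_2]\subset I$. The $T=0$ minimising fields for
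$J_\ell\in[J_1,J_2]$ form a compact, totally disconnected set. By
(\ref{eq:saddle}), those for $J_1$ and those for $J_2$ are disjoint closed
subsets of it. The set therefore splits into two compact parts, a positive
distance apart, which separate these two subsets. For small $T$ every minimiser
is close to one of the parts, uniformly in $J_\ell$. It is close to the first
part at $J_1$ and to the second at $J_2$. So there is a discontinuity in
$[J_1,J_2]$. Apply this to $k$ disjoint intervals.
\end{proof}

For example, with three patterns and $J_s>0$, recall sets in at $T=0$ exactly at
$J_\ell=J_s/3$. Just above this value the ground states are neither pure nor
symmetric mixtures. By the permutation and sign symmetries of the patterns there
are at least $2^33!=48$ equilibrium overlap vectors, where the pure state ansatz
would give six.

In the uniform model the condition $p\ge3$ cannot be improved. For $p=2$, in the
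variables $\xi^1_i\s_i$, the chain falls apart into homogeneous segments with
bond $2J_s$ and field $h_1\pm h_2$. Their ground states can change only where
this field is $0$, $\pm2J_s$ or $\pm4J_s$. So $\Lambda$ has at most 36 affine
pieces. Each holds at most one local minimum of $f$, and $\cN(0)\le36$. For
$p=1$ there are at most three pieces.

\section{Physics of the Pure States}

We now take model I with two patterns, of which the second dominates with a
negative sign:
\begin{equation}
p=2,\qquad 0\le J^{(1)}_1<-J^{(1)}_2,\qquad K=|J^{(1)}_2|-J^{(1)}_1 .
\label{eq:regime}
\end{equation}
The long-range weight $w_2>0$ of the second pattern is arbitrary.

\subsection{Solution via Random Field Techniques}

Put $s_i=(-1)^i\xi_i^2\s_i$ and $\zeta_i=(-1)^i\xi_i^1\xi_i^2$. The $\zeta_i$
are independent random signs, and the chain in field $(h,h_2)$ has energy
\begin{equation}
-\sum_iK_is_is_{i+1}-h\sum_i\zeta_is_i-h_2\sum_i(-1)^is_i,\qquad
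K_i=|J^{(1)}_2|+J^{(1)}_1\zeta_i\zeta_{i+1}\ge K .
\label{eq:rf}
\end{equation}
For $h>0$ we write $2K/h=n-\phi$, with $n\ge1$ an integer, and assume
$0<\phi<1$.

We start from the reference chain with $K_i=K$ and $h_2=0$, which was solved in
\cite{DVP}. The clipped walk $u_i$ has the stationary law
${\rm Prob}[u=\pm(K-kh)]=(n-k)/n(n+1)$, $0\le k<n$, as one checks by
substitution. So (\ref{eq:over}) gives
\begin{equation}
\lambda=\frac{2h}{n+1}-\frac{2K}{n(n+1)} .
\label{eq:stair}
\end{equation}
Let $g$ be a ground state of the infinite reference chain, that is, a
configuration stable against all finite changes. By differentiating
(\ref{eq:stair}), its overlap is $M_n=2/(n+1)$ and its wall density is
$1/n(n+1)$.

Next we classify the excitations of $g$. Label the bond $(a,a+1)$ by $a$. For an
interval of sites $(a,b]$, put $\omega=\sum_{a<i\le b}g_i\zeta_i$, and let
$e\in\{0,1,2\}$ be the number of walls of $g$ among the bonds $a,b$. Flipping
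the interval costs $4K(1-e)+2h\omega\ge0$. Since $\omega$ is an integer, there
is an integer $k\ge0$ such that
\begin{equation}
\begin{array}{c|ccc}
 & e=0 & e=1 & e=2\\ \hline
\omega & k+1-n & k & k+n\\
\mbox{cost} & 2h(k+1-\phi) & 2hk & 2h(k+\phi)
\end{array}
\label{eq:table}
\end{equation}
If the interval has $j$ walls in its interior, cutting it at these walls and
applying (\ref{eq:table}) to the pieces gives
\begin{equation}
k\ge jn-1,\qquad\mbox{and}\quad k\ge jn\ \mbox{ if } e\ge1 .
\label{eq:inner}
\end{equation}
Applied to single sites, (\ref{eq:table}) shows that $g_i=\zeta_i$ on both sides
of a wall. So $K_i=K$ at every wall of $g$, and restoring the true bonds cannot
lower any cost.

It remains to restore $h_2$. Call an interval \emph{neutral} if $e=1$ and $k=0$.
By (\ref{eq:inner}), $g$ is constant on a neutral interval. Since $\omega=0$,
its length is even, so $\sum(-1)^ig_i=0$ on it. Flipping it therefore changes
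neither overlap, nor the number of walls. This cancellation is what protects the
pure states. For any other interval, $|\sum(-1)^ig_i|\le j+1\le2(k+1)$. With
$d=\min(\phi,1-\phi)$, its cost in the full chain (\ref{eq:rf}) thus satisfies
\begin{equation}
\mbox{cost}\ \ge\ dh\,(k+1)\qquad\mbox{whenever }|h_2|\le dh/4 .
\label{eq:gap}
\end{equation}

Neighbouring values $M_n$ differ by about $2/n^2$, so at $T>0$ we need the
overlap to this accuracy. The following estimate is proved in appendix
\ref{app:peierls}.

\begin{lemma}\label{lem:thermal}
There is an absolute constant $C_0$ such that, for $\frac14\le\phi\le\frac34$,
$\beta h\ge C_0$ and $|h_2|\le h/16$,
\[
|\partial_h\Lambda_\beta(h,0)-M_n|\le\frac1{8n^2},\qquad
\Lambda_\beta(h,h_2)\le\Lambda_\beta(h,0)+\frac{3\beta h_2^2}{n^2}.
\]
\end{lemma}

\subsection{Phase Diagrams and Rate of Proliferation}

For $J_\ell>K$ put $L=J_\ell/(J_\ell-K)$. The overlap values in the next theorem
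are those of \cite{DVP,PPS}. What is added is the range $J_1^{(1)}>0$ and the
stability against the second pattern.

\begin{theorem}\label{th:zero}
Assume (\ref{eq:regime}) and $T=0$. If $J_\ell\le K$, then $f$ has no local
minimum with $m_1\ne0$ and $m_2=0$. If $J_\ell>K$, these minima are exactly
\[
\bm=\Big(\pm\frac2{n+1},\,0\Big),\qquad L<n+1<2L ,
\]
and each is a strict local minimum in the full plane, for every $w_2>0$.
\end{theorem}

\begin{proof}
By (\ref{eq:gap}), $g$ is a ground state of the full chain for $|h_2|\le dh/4$.
So $\Lambda_\infty$ is affine in $h_2$ there. Being even, it is independent of
$h_2$, and it equals (\ref{eq:stair}) up to a constant. Integer values of $2K/h$
are kinks, so they cannot be minima. Elsewhere (\ref{eq:saddle}) requires
$h=J_\ell M_n$, and near such a point $f$ is a positive definite quadratic. At
this value of $h$ one has $2K/h=n-\phi_n$ with
\begin{equation}
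\phi_n=(n+1)(1-K/J_\ell)-1 .
\label{eq:phin}
\end{equation}
The consistency condition $0<\phi_n<1$ gives the result.
\end{proof}

To state the law for $T>0$, put $F(m)=J_\ell^{-1}\partial_mf(m,0,\dots,0)$. Call
$[m',m'']\subset[\epsilon,1]$ an \emph{$\epsilon$-well} if $F(m')\le-\epsilon$
and $F(m'')\ge\epsilon$. These are the recall states that an evaluation of the
pure state equation $F=0$ to accuracy $\epsilon$ can detect.

\begin{theorem}\label{th:law}
There are absolute constants $c,C>0$ with the following properties.
\begin{itemize}
\item[(i)] Assume (\ref{eq:regime}), fix $w_2$, and choose $J_\ell$ such that
$L=c\beta K$. For all large $\beta$ there are at least $L/5-1$ traps with
disjoint closures. In each of them $f$ is minimised only at pure states, and the
closure of each meets the axis in an $\epsilon$-well with $\epsilon=1/32L^2$.
\item[(ii)] In model I, for any $p$, any embedding strengths and $0<\epsilon<1$,
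the number of disjoint $\epsilon$-wells is at most $CB\ln^2(2/\epsilon)$, where
$B=2+\beta J_\ell+\beta\sum_\mu|J^{(1)}_\mu|$.
\end{itemize}
\end{theorem}

Thus, for bounded couplings and $\epsilon=\beta^{-\alpha}$ with any $\alpha>2$,
the largest possible number of wells in model I lies between constant multiples
of $\beta$ and of $\beta\ln^2\beta$.

\begin{proof}
Part (ii) is proved in appendix \ref{app:upper}. For (i) take $c=1/C_0$. At
least $L/5-1$ integers $n$ have $\phi_n=(n+1)/L-1\in[\frac25,\frac35]$, and for
large $\beta$ they satisfy $L<n<2L$. For each of them, consider the interval of
$m=h/J_\ell$ on which $\frac14\le\phi\le\frac34$. These intervals are disjoint,
and on them $\beta h>\beta K/L=C_0$. From (\ref{eq:phin}),
\[
m-M_n=M_n\,\frac{\phi-\phi_n}{n-\phi}.
\]
For $n\ge5$ this is at most $-1/4n^2$ at the left end, and at least $1/4n^2$ at
the right end. Since $F=m-\partial_h\Lambda_\beta(h,0)$, Lemma \ref{lem:thermal}
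shows that the interval is a $(1/8n^2)$-well. For $m$ in the interval and
$|h_2|\le K/16L$, the same lemma gives
\[
f(m,m_2)\ge f(m,0)+h_2^2\Big[\frac1{2J_\ell w_2}-\frac{3\beta}{n^2}\Big].
\]
The bracket is positive for large $\beta$, because $J_\ell\to K$ and
$n>c\beta K$. So the interior of this rectangle is a trap, and its minimisers
have $m_2=0$.
\end{proof}

\section{Discussion}

The proliferation of attractors observed in \cite{SC2} has no upper limit, even
for a fixed small number of patterns. When no pattern dominates the short-range
synapses, a single network can have infinitely many attractors at $T=0$. They
overlap with all the patterns, so the pure state ansatz cannot see them, and in
the range of Theorem \ref{th:eq} the ansatz also misses the equilibrium states.
In the two-pattern regime (\ref{eq:regime}) the pure states are protected by a
parity cancellation, and their number can grow in proportion to $1/T$. None of
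this conflicts with the numerical diagrams of \cite{SC2}, which describe the
restriction of $f$ to one axis.

The results have the following limits. The set of couplings in Theorem
\ref{th:main}(ii) is large in the sense of Baire, but we have not shown that it
has positive measure, and we give no rate for the divergence of $\cN(T)$. The
proof uses rare words, so the barriers, although extensive, may be very low. For
model II it covers only weak next-nearest neighbour synapses. For odd $p$ and
$J_s<0$, Theorem \ref{th:main} applies, but we have not decided whether its
attractors include the equilibrium states. Finally, the upper bound in Theorem
\ref{th:law} does not count minima too shallow, or too close to the origin, to
form $\epsilon$-wells. The most natural open question is the rate at which the
mixed attractors appear on cooling.

\appendix

\section{Traps and Escape Times}\label{app:trap}

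Let $T>0$. For any $\bx$, with $h_\mu=J_\ell w_\mu x_\mu$, we have up to an
additive constant
\[
-H=-H_s+N\bh\cdot\bm(\bs)-\frac{NJ_\ell}2\sum_\mu w_\mu x_\mu^2
+\frac{NJ_\ell}2\sum_\mu w_\mu\big(m_\mu(\bs)-x_\mu\big)^2 .
\]
So the configurations with $|\bm(\bs)-\bx|<\delta$ have total Boltzmann weight
at most $e^{-\beta N[f(\bx)-O(\delta^2)+o(1)]}$. If $\bx$ is a local minimum,
then $\nabla\Lambda_\beta(\bh)=\bx$ by (\ref{eq:saddle}). By the exponential
Chebyshev inequality, $\bm(\bs)$ then concentrates at $\bx$ in the chain with
field $\bh$. The same configurations therefore have weight at least
$e^{-\beta N[f(\bx)+o(1)]}$. Covering $[-1,1]^p$ by small balls shows that the
free energy per neuron is $\min f$.

Now let $Q$ be a trap, of depth $\Delta=\min_{\partial Q}f-\min_{\bar Q}f$.
Start the dynamics from the Gibbs measure conditioned on $\bm(\bs)\in Q$. To
leave $Q$ the overlap must come within $O(1/N)$ of $\partial Q$. By
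stationarity, the probability of this at any given step is at most the weight of
that boundary layer divided by the weight of $Q$. Covering $\partial Q$ by small
balls bounds the ratio by $e^{-\beta N[\Delta-o(1)]}$. Hence, for any
$\Delta'<\Delta$, the overlap stays in $Q$ for $e^{\beta N\Delta'}$ steps with
probability tending to one.

\section{Thermal Fluctuations around the Pure States}\label{app:peierls}

We prove Lemma \ref{lem:thermal} by a Peierls argument. The derivative in its
statement exists by appendix \ref{app:upper}. Fix $s=g$ outside $\{1,\dots,N\}$,
which does not affect $\Lambda_\beta$, and decompose the set where $s\ne g$ into
maximal intervals. By flipping it back and using (\ref{eq:gap}), a given
non-neutral interval is one of these with probability at most $z^{k+1}$, where
$z=e^{-\beta h/4}$. It changes $Nm_1$ by $-2\omega$, and the number of walls by
at most 2. Neutral intervals change neither. So, as $N\to\infty$, the mean
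overlap and mean wall density differ from those of $g$ by at most $2\Sigma$,
where
\[
\Sigma=\limsup_{N\to\infty}\frac1N\sum_{(a,b]\ {\rm non\mbox{-}neutral}}
(1+|\omega|)\,z^{k+1}.
\]
We bound the sum using necessary conditions on the simple random walk $S$ with
increments $\zeta_i$. By the ergodic theorem it then suffices to take
expectations at fixed $a$.

\emph{The case $k\le n-2$.} By (\ref{eq:inner}) the interval lies in one domain
of $g$. Suppose it is a plus domain, with walls $a'\le a<b\le b'$. By
(\ref{eq:table}), on $[a',b']$ the walk stays between $S_{a'}$ and $S_{b'}$,
never falls by $n$, and has $S_{b'}-S_{a'}\ge n$. The mirrored statements hold
in the two adjacent minus domains. This gives conditions on the steps before
$a$, between $a$ and $b$, and after $b$, which are independent. We use the
gambler's ruin probabilities, and the Green function $2x(l-y)/l$, $x\le y$, of
the walk killed at $0$ and $l$.
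\begin{itemize}
\item For $e=0$ we have $S_b=S_a-(n-1-k)$. Read backwards from $a$, the walk
must fall by $n-1-k$ before it rises by $k+1$. This has probability $(k+1)/n$,
and there is the same factor after $b$. In between, the walk stays in
$[S_b-k,S_a+k]$. The mean number of such $b$ is $2(k+1)^2/(n+k+1)$. Here
$1+|\omega|\le n$.
\item For $e=1$, say $a=a'$, we have $S_b=S_a+k$. Backwards from $a$ the walk
must rise by $n$ before it falls by 1, which has probability $1/(n+1)$. After
$b$ it must reach $S_a+n$ before $S_a-1$, which has probability $(k+1)/(n+1)$.
In between it stays at or above $S_a$, and the mean number of such $b$ is 2.
Here $1+|\omega|=k+1$.
\item For $e=2$, each side gives a factor $1/(n+1)$. In between the walk stays
in $[S_a,S_a+n+k]$ and ends at the top. The mean number of such $b$ is
$2/(n+k+2)$. Here $1+|\omega|=n+k+1$.
\end{itemize}
Include a factor 2 for the sign of the domain, and another for the side of the
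wall when $e=1$. The coefficient of $z^{k+1}$ is then at most
\[
\frac{4(k+1)^4+8(k+1)^2+4}{n^2}\le\frac{16(k+1)^5}{n^2}.
\]

\emph{The case $k\ge n-1$.} By (\ref{eq:inner}) there are at most $(k+1)/n$
interior walls. Any stretch on which $S$ makes a rise of $n$ and then a fall of
$n$ has an interior wall, and the mean time to complete such a stretch is
$2n(n+1)$. So the mean number of admissible $b$ is at most
$[(k+1)/n+1]\,2n(n+1)\le8(k+1)^2$. Also $1+|\omega|\le2(k+1)$. The coefficient
is at most $16(k+1)^3$, which is again at most $16(k+1)^5/n^2$.

Altogether $\Sigma\le16n^{-2}\sum_{k\ge0}(k+1)^5z^{k+1}\le1/16n^2$, once
$\beta h$ exceeds an absolute constant $C_0$. This proves the first inequality
of the lemma. It also bounds the mean wall density by $2/n^2$ for large $N$,
uniformly in $|h_2|\le h/16$.

For the second inequality, write $\sum_i(-1)^is_i=\sum_iy_i+{\rm const}$, where
$y_i=\frac12(-1)^i(s_i-s_{i+1})$. Note that $|y_i|$ is the indicator of a wall.
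The Gibbs measure of the chain is an inhomogeneous Markov chain. Let $1-\rho_j$
be the sum of its two flip probabilities at step $j\to j+1$. The bonds are
ferromagnetic, so $0\le\rho_j\le1$. For $j>i$, the conditional means of $y_j$
given $s_{i+1}=+1$ and given $s_{i+1}=-1$ differ in absolute value by
$\rho_{i+1}\cdots\rho_{j-1}(1-\rho_j)$. The sum of these numbers over $j$
telescopes, and is at most 1. Hence
\[
\Big|{\rm Cov}\Big(y_i,\sum_{j>i}y_j\Big)\Big|\le\langle|y_i|\rangle,\qquad
{\rm Var}\sum_iy_i\le3\sum_i\langle|y_i|\rangle\le\frac{6N}{n^2}.
\]
Letting $N\to\infty$, we find that $\Lambda_\beta(h,h_2)-3\beta h_2^2/n^2$ is
concave for $|h_2|\le h/16$. It is even in $h_2$, so it is largest at $h_2=0$.
\qed

\section{Upper Bound on the Number of Wells}\label{app:upper}

We continue $F$ analytically by finding a complex region that is invariant under
the cavity recursion. This is a standard way of excluding partition function
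zeros; see for example \cite{PR}.

In the variables $\tau_i=\xi_i^1\s_i$, the chain of model I has a uniform field
$J_\ell m$ and bonds with $|K_i|\le\sum_\mu|J^{(1)}_\mu|$. Put
$b=\beta J_\ell m$. Then $\langle\tau_i\rangle=\tanh(b+u_i+v_i)$, where
\[
u_1=0,\qquad u_{i+1}={\rm artanh}\big[\tanh(\beta K_i)\tanh(b+u_i)\big],
\]
and $v_i$ obeys the same recursion from the right. Let $m$ be complex, in the
sector where $|m|<3$, ${\rm Re}\,m>0$, and $\theta={\rm Im}\,m/{\rm Re}\,m$
satisfies $|\theta|<\pi/48B$. Define
\[
\Omega=\{x+iy:\ |x|\le3B,\ |y-\theta x|\le\pi/8\}.
\]
This set is symmetric about the origin, and $|y|\le3\pi/16$ on it.

The maps $u\mapsto{\rm artanh}(e^{-t}\tanh u)$, $t\ge0$, are the flow of
$\dot u=-\frac12\sinh2u$, that is,
\[
\dot x=-\tfrac12\sinh2x\,\cos2y,\qquad \dot y=-\tfrac12\cosh2x\,\sin2y .
\]
In $\Omega$, $|x|$ does not increase. On the edge $y-\theta x=\pi/8$ we have
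$\sin2y\ge\sin(\pi/8)>|\theta|$, so $\dot y-\theta\dot x<0$. The opposite edge
follows by symmetry. Hence the map
$u\mapsto{\rm artanh}[\tanh(\beta K_i)\tanh u]$ preserves $\Omega$, for either
sign of $K_i$. Its values have modulus at most $\beta|K_i|$, because
$|\tanh u|\le1$ on $\Omega$. Adding $b$ to such a value leaves $y-\theta x$
unchanged and keeps $|x|\le3B$.

By induction, $b+u_i$ and $v_i$ lie in $\Omega$. So
$|{\rm Im}(b+u_i+v_i)|\le3\pi/8$, and $\langle\tau_i\rangle$ is analytic in the
sector with modulus at most $\tan(3\pi/8)<3$. By convexity,
$N^{-1}\sum_i\langle\tau_i\rangle$ converges for almost every real $m$. By
Vitali's theorem, $F$ exists and extends analytically to the sector, with
$|F|\le6$.

Let $m'\in[\epsilon,1]$ satisfy $|F(m')|\ge\epsilon$. The disc of radius
$m'/20B$ about $m'$ lies in the sector. By Jensen's formula, $F$ has at most
$\log_2(6/\epsilon)$ zeros within distance $m'/40B$ of $m'$. Now cover
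$[\epsilon,1]$ by $O(B\ln(2/\epsilon))$ intervals of the form $[x,x+x/40B]$.
Consider the disjoint wells whose left ends lie in one such interval. All but
the last are contained in it, so each of these has a zero of $F$ within $m'/40B$
of the first left end $m'$. There are thus at most $1+\log_2(6/\epsilon)$ wells
per interval, which proves Theorem \ref{th:law}(ii). \qed

\begin{thebibliography}{99}
\bibitem{hopfield} J.J. Hopfield, Proc. Natl. Acad. Sci. USA {\bf 79} (1982) 2554.
\bibitem{amit} D.J. Amit, H. Gutfreund and H. Sompolinsky, Phys. Rev. A {\bf 32}
(1985) 1007.
\bibitem{SC1} N.S. Skantzos and A.C.C. Coolen, \emph{$1+\infty$ dimensional
attractor neural networks}, arXiv:cond-mat/0003175.
\bibitem{SC2} N.S. Skantzos and A.C.C. Coolen, \emph{Attractor modulation and
proliferation in $1+\infty$ dimensional neural networks}, arXiv:cond-mat/0008049.
\bibitem{DVP} B. Derrida, J. Vannimenus and Y. Pomeau, J. Phys. C {\bf 11}
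(1978) 4749.
\bibitem{PPS} G. Paladin, M. Pasquini and M. Serva, \emph{Ferrimagnetism in a
disordered Ising model}, J. Phys. I France {\bf 4} (1994) 1597.
\bibitem{greenblatt} R.L. Greenblatt, \emph{Effects of quenched randomness on
classical and quantum phase transitions}, arXiv:1006.0151.
\bibitem{BA} R. Bruinsma and G. Aeppli, Phys. Rev. Lett. {\bf 50} (1983) 1494.
\bibitem{BB} P. Bak and R. Bruinsma, Phys. Rev. Lett. {\bf 49} (1982) 249.
\bibitem{FLM} D.S. Fisher, P. Le Doussal and C. Monthus, Phys. Rev. E {\bf 64}
(2001) 066107.
\bibitem{CGH} O. Collin, G. Giacomin and Y. Hu, \emph{The random field Ising
chain domain-wall structure in the large interaction limit}, arXiv:2401.03927.
\bibitem{collin} O. Collin, \emph{Further results on the free energy of the
random field Ising chain in the case of centered disorder}, arXiv:2511.18912.
\bibitem{campa} A. Campa, G. Gori, V. Hovhannisyan, S. Ruffo and A. Trombettoni,
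\emph{Ising chains with competing interactions in presence of long-range
couplings}, arXiv:1906.09668.
\bibitem{kingman} J.F.C. Kingman, Biometrika {\bf 49} (1962) 315.
\bibitem{PR} H. Peters and G. Regts, Michigan Math. J. {\bf 68} (2019) 33.
\end{thebibliography}

\end{document}
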